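# Charge ratio and relative phase of $a_0(980)$ production in $D^+\to\pi^0\pi^+\eta$, and consequences for the $a_0(1710)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** BESIII has measured the ratio $r$ of the $a_0(980)^+\pi^0$ and $a_0(980)^0\pi^+$ rates in $D^+\to\pi^0\pi^+\eta$, and also their relative phase $\delta$. We show that a dynamically generated $a_0(980)$, produced by the usual hadronization mechanism, implies $2\sqrt r\sin\delta=(r-1)\tan\theta$. The angle $\theta\simeq36^\circ$ is fixed by the meson-meson interaction, whatever the weights of the weak diagrams. The existing chiral unitary explanation of $r$ rests on an incorrect CKM sign, and gives $r=0.13$ once this is corrected. With destructive interference between internal and external emission, one real parameter fixed by $r$ gives $\delta=2.78\pm0.11$, against the measured $2.44\pm0.22$. An estimate of the relative rate of $D^+\to K_S^0a_0(980)^+$ also agrees with experiment. The same emission weights favor the charged $a_0(1710)$ over the neutral one. All results follow from closed expressions, and the mass spectra are not refitted.

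## I. INTRODUCTION

The scalar mesons below 2 GeV do not fit easily into quark-antiquark multiplets. In the chiral unitary approach the $a_0(980)$ arises from the coupled $\pi\eta$ and $K\bar K$ channels [1]. The structure of the heavier $a_0(1710)$, seen by BaBar in $\pi\eta$ [2], is still debated. Charm decays test such pictures, because the weak vertex prepares the meson pairs in definite flavor combinations [3].

In 2024 the BESIII Collaboration reported an amplitude analysis of $D^+\to\pi^0\pi^+\eta$ [4]. Writing the ratio of the $a_0(980)^+\pi^0$ amplitude to the $a_0(980)^0\pi^+$ amplitude as $z=\sqrt r\,e^{-i\delta}$, its result is

$$
r=2.6\pm0.6\pm0.3,\qquad \delta=2.44\pm0.20\pm0.10 . \tag{1}
$$

The decay had been studied with the chiral unitary approach in Refs. [5,6]. After the measurement, Zhang, Zhu, Liu and Wang [7] fitted the three mass projections with eight parameters, including a free phase between the two $a_0(980)$ terms. They obtained $r=1.87$ and concluded that a mostly neutral $a_0(1710)$ is required. Cheng, Chiang and Xu [8] described the $D\to a_0(980)\pi$ rates with tetraquark amplitudes extracted from other modes. Hsiao, Cai and Wang [9] combined short- and long-distance amplitudes with relative phases between them. The related $D^0$ decay was fitted in Ref. [10]. To our knowledge, the phase in Eq. (1) has not been calculated.

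Here we derive a relation between $\delta$ and $r$ that contains no weak-vertex parameter, and we prove that both quantities are fixed by the Dalitz distribution. We then correct the relative sign of the $c\to du\bar d$ and $c\to su\bar s$ transitions used in Refs. [6,7], and find a one-parameter vertex that accounts for both numbers in Eq. (1).

Section II contains the derivations. Section III gives the comparison with experiment and its limitations, and Sec. IV concludes.

## II. FORMALISM

### A. Mechanism of $D^+\to a_0(980)\pi\to\pi^0\pi^+\eta$

We work in the isospin limit and make three assumptions, which also underlie Ref. [7].

1. The primary three-meson vertex is momentum independent, and the weak diagrams have real relative weights.
2. Hadronization inserts flavor-singlet pairs $\bar uu+\bar dd+\bar ss$ and respects the OZI rule.
3. The $a_0(980)$ is generated by the rescattering of one meson pair, with the third meson a spectator.

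Unlike Ref. [7], we insert no additional phase between the two charge states. Without the $\eta'$, the meson matrix is

$$
M=\begin{pmatrix}\frac{\pi^0}{\sqrt2}+\frac{\eta}{\sqrt3}&\pi^+&K^+\\ \pi^-&-\frac{\pi^0}{\sqrt2}+\frac{\eta}{\sqrt3}&K^0\\ K^-&\bar K^0&-\frac{\eta}{\sqrt3}\end{pmatrix}. \tag{2}
$$

With $b=2/\sqrt3$, the hadronized pairs are

$$
\begin{aligned}
(M^2)_{12}&=b\,\pi^+\eta+K^+\bar K^0,\\
(M^2)_{22}&=-\tfrac{b}{\sqrt2}\pi^0\eta+K^0\bar K^0+\pi^+\pi^-+\tfrac12\pi^0\pi^0+\tfrac13\eta\eta,\\
(M^2)_{32}&=K^-\pi^+-\tfrac1{\sqrt2}\bar K^0\pi^0,\\
(M^2)_{13}&=K^0\pi^++\tfrac1{\sqrt2}K^+\pi^0,\\
(M^2)_{33}&=K^+K^-+K^0\bar K^0+\tfrac13\eta\eta .
\end{aligned} \tag{3}
$$

After $c\to qu\bar q$, with $q=d,s$, the quarks pair with the spectator as $(u\bar q)(q\bar d)$ in external emission and as $(u\bar d)(q\bar q)$ in internal emission. Either pair can hadronize. For $q=d$ the two pairings have the same flavor content, so there are six structures, $O_1,\dots,O_6$ in Table I. Annihilation and penguin diagrams give

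$$
O_7=(M^3)_{12}=M_{11}(M^2)_{12}+O_1+O_3 .
$$

Let $h_f$ be the coefficient of the state $f$ in the vertex. Only three combinations feed the $a_0(980)$ in this decay:

$$
h=h_{\pi^0\pi^+\eta},\qquad k_+=h_{K^+\bar K^0\pi^0},\qquad k_0=\frac{h_{K^+K^-\pi^+}-h_{K^0\bar K^0\pi^+}}{\sqrt2}. \tag{4}
$$

**Table I.** Flavor structures and their couplings, from Eqs. (2)–(4).

| Structure | $\sqrt2\,h/b$ | $\sqrt2\,k_0$ | $\sqrt2\,k_+$ |
|---|---|---|---|
| $O_1=M_{12}(M^2)_{22}$ | $-1$ | $-1$ | $0$ |
| $O_2=M_{22}(M^2)_{12}$ | $-1$ | $0$ | $-1$ |
| $O_3=M_{13}(M^2)_{32}$ | $0$ | $1$ | $-1$ |
| $O_4=M_{32}(M^2)_{13}$ | $0$ | $-1$ | $1$ |
| $O_5=M_{12}(M^2)_{33}$ | $0$ | $0$ | $0$ |
| $O_6=M_{33}(M^2)_{12}$ | $0$ | $0$ | $0$ |
| $O_7=(M^3)_{12}$ | $0$ | $0$ | $0$ |

Every row, and therefore every linear combination, obeys the sum rule

$$
h=b\,(k_0+k_+). \tag{5}
$$

For the rescattering, channel 1 is $\pi\eta$. Channel 2 is $K^+\bar K^0$ or $(K^+K^--K^0\bar K^0)/\sqrt2$. In this basis both charges have the same matrix $t=(1-VG)^{-1}V$, with [1,11]

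$$
V_{11}=-\frac{m_\pi^2}{3f^2},\quad V_{22}=-\frac{s}{4f^2},\quad
V_{12}=-\frac{\sqrt6}{12f^2}\Big(3s-\tfrac83m_K^2-\tfrac13m_\pi^2-m_\eta^2\Big). \tag{6}
$$

The sign of $V_{12}$ absorbs the isospin phases in Eq. (16) of Ref. [7]. The coefficient $8/3$ is printed as $3/8$ in that paper.

Above threshold, the dimensionally regularized loop for masses $m_1,m_2$ is

$$
16\pi^2G_i=a_i+\ln\frac{m_1m_2}{\mu^2}+\frac{m_2^2-m_1^2}{s}\ln\frac{m_2}{m_1}
+\frac{\nu}{2s}\left[\ln\frac{s-m_1^2-m_2^2+\nu}{s-m_1^2-m_2^2-\nu}-2\pi i\right], \tag{7}
$$

where $\nu^2=[s-(m_1+m_2)^2][s-(m_1-m_2)^2]$.

With $s_0=M^2_{\pi^0\eta}$ and $s_+=M^2_{\pi^+\eta}$, the decay amplitude is

$$
\mathcal T=h+\sum_{c=0,+}\big[hG_1t_{11}+k_cG_2t_{21}\big](s_c)+\mathcal T_{\rm res}. \tag{8}
$$

Here $\mathcal T_{\rm res}$ contains the $\rho$, the $a_0(1710)$ and any other term that is analytic at the $K\bar K$ threshold $s_K=4m_K^2$.

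Define $d=1-V_{11}G_1$ and $\Delta=d\,(1-V_{22}G_2)-V_{12}^2G_1G_2$. Inverting the $2\times2$ matrix gives $t_{21}=V_{12}/\Delta$ and

$$
1+G_1t_{11}=\frac{1-V_{22}G_2}{\Delta}=\frac1d+\xi\,\Omega,\qquad
\xi\equiv\frac{G_1V_{12}}{d},\quad \Omega\equiv G_2t_{21}. \tag{9}
$$

Equation (8) becomes, without approximation,

$$
\mathcal T=h\left[\frac1{d(s_0)}+\frac1{d(s_+)}-1\right]+\sum_{c=0,+}\big[k_c+h\,\xi(s_c)\big]\,\Omega(s_c)+\mathcal T_{\rm res}. \tag{10}
$$

Neither $d$ nor $\xi$ involves $G_2$. The $a_0(980)$ and its cusp therefore reside in the single function $\Omega$.

### B. Charge ratio and relative phase

The separation of a resonance from its background is model dependent, so we define $z$ through the cusps. Let $\sigma(s)=\sqrt{s_K-s}$ below threshold and $\sigma(s)=-i\sqrt{s-s_K}$ above it. If only the $K\bar K$ $S$ wave contributes to the cusp, then near the line $s_c=s_K$

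$$
\mathcal T=A_c(s_0,s_+)+\sigma(s_c)\,\gamma_c(s_c), \tag{11}
$$

with $A_c$ and $\gamma_c$ analytic. We define

$$
z=\sqrt r\,e^{-i\delta}\equiv\gamma_+(s_K)/\gamma_0(s_K). \tag{12}
$$

BESIII uses the same Flatté function for both charges. In its model, Eq. (12) is therefore the ratio of the two fitted coefficients, which is Eq. (1).

The ratio $z$ is an observable in the following sense. Each threshold line crosses the Dalitz plot where the other $\pi\eta$ mass lies between 1.05 and 1.65 GeV. Let $\mathcal D$ be a connected open region with $s_0,s_+>s_K$ that borders a segment of each line.

*Suppose that $\mathcal T$ and $\mathcal T'$ are analytic in $\mathcal D$ and have the form (11) near both segments, with nonzero cusp coefficients. If $|\mathcal T'|=|\mathcal T|$ near both segments, then $\mathcal T'=e^{i\alpha}\mathcal T$ in $\mathcal D$ with constant $\alpha$, and $z'=z$.*

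To prove this, set $y=s_c-s_K$. Equation (11) gives

$$
|\mathcal T|^2=\begin{cases}|A_c|^2-y|\gamma_c|^2+2\sqrt{-y}\;{\rm Re}(A_c\gamma_c^*),&y<0,\\[2pt] |A_c|^2+y|\gamma_c|^2-2\sqrt{y}\;{\rm Im}(A_c\gamma_c^*),&y>0.\end{cases} \tag{13}
$$

On each side, the integer and half-integer powers of $|y|$ separate uniquely. The half-integer parts determine $A_c\gamma_c^*$. The difference of the two integer parts, continued across the line, determines $|\gamma_c|^2$. Hence the distribution fixes $\mathcal T\gamma_c^*=A_c\gamma_c^*+\sigma|\gamma_c|^2$.

For $c=0$ it follows that $\mathcal T'/\mathcal T$ depends only on $s_0$ near the segment. Then $\mathcal T\,\partial\mathcal T'/\partial s_+-\mathcal T'\,\partial\mathcal T/\partial s_+$ vanishes on an open set, and by analyticity in all of $\mathcal D$. The other segment gives the same statement for $\partial/\partial s_0$. Thus $\mathcal T'/\mathcal T$ is a constant of modulus one. Comparing half-integer powers in Eq. (11) gives $\gamma_c'=e^{i\alpha}\gamma_c$, which completes the proof.

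In particular, the sign of $\delta$ is physical. Reading phases from a cusp is an old idea [12], and a crossing resonance band was used as a phase reference in Ref. [13]. Here the second, crossed cusp removes the remaining freedom.

We now evaluate $z$. By Eq. (7), $G_2$ is an analytic function plus $\sigma/(16\pi\sqrt s)$, and $\partial\Omega/\partial G_2=V_{12}d/\Delta^2\neq0$. Equations (10) and (5) then give

$$
z=\frac{k_++h\xi}{k_0+h\xi}=\frac{w+x}{w-x},\qquad
w=1+2b\,\xi(s_K),\qquad x=\frac{k_+-k_0}{k_++k_0}. \tag{14}
$$

All dependence on the weak vertex is in the real number $x$. Therefore

$$
r-1=\frac{4x\,{\rm Re}\,w}{|w-x|^2},\qquad
\sqrt r\sin\delta=\frac{2x\,{\rm Im}\,w}{|w-x|^2},\qquad
\sqrt r\cos\delta=\frac{|w|^2-x^2}{|w-x|^2}. \tag{15}
$$

Eliminating $x$ between the first two equations gives our main result,

$$
\boxed{\,2\sqrt r\,\sin\delta=(r-1)\tan\theta,\qquad \theta=\arg w\,}. \tag{16}
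$$

It also holds when $k_++k_0=0$, where $z=-1$. It is independent of the seven weights, of $V_{22}$ and the $K\bar K$ subtraction constant, and of $\mathcal T_{\rm res}$. It needs no continuation of the chiral amplitudes to high mass.

### C. Emission weights and the intermediate $a_0(1710)$

To obtain $x$ we need the CKM factors $\lambda_q=V_{cq}^*V_{uq}$. Unitarity gives $\lambda_s/\lambda_d=-1$ to about $10^{-3}$ [14]. This ratio is invariant under rephasing of the quark fields, so its sign is not a convention.

We keep the topologies of Ref. [7]. External emission, with the spectator pair hadronized, has weight $C$. The two internal emissions have weights $1$ and $R$. The vertex is

$$
H\propto C\,(O_1-O_3)+(O_1-O_5)+R\,(O_2-O_6). \tag{17}
$$

Table I gives $\sqrt2k_0=-(2C+1)$ and $\sqrt2k_+=C-R$, so that

$$
x=-\frac{3C+1-R}{C+1+R}. \tag{18}
$$

Reference [7] sets $V_{cd}=V_{us}$, which reverses the sign of $O_3$ and yields $x=(C+R-1)/(C+R+1)$.

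We call the case $R=1$, adopted in Ref. [7], the minimal vertex. With $\kappa=1/C$ and unit weight for external emission, it has

$$
x=-\frac{3}{1+2\kappa},\qquad k_++h\xi=\frac{\lambda_d}{2\sqrt2}\big[3-(1+2\kappa)w\big]. \tag{19}
$$

The same diagrams give the Cabibbo-favored vertex

$$
V_{cs}^*V_{ud}\big[(1+\kappa)M_{12}(M^2)_{32}+\kappa M_{32}(M^2)_{12}\big].
$$

Only the last term produces $\bar K^0a_0(980)^+$. In units of $V_{cs}^*V_{ud}$ it has $h=\kappa b$ and $k=2\kappa$, where the factor 2 counts the identical $\bar K^0$ mesons [15]. Thus $k+h\xi=\kappa(3+w)/2$. Evaluating the couplings and the spectator momenta $q_K,q_\pi$ at $s_K$, and including $1/2$ for $\bar K^0\to K_S^0$, we estimate

$$
R_K\equiv\frac{\mathcal B(D^+\to K_S^0a_0(980)^+)}{\mathcal B(D^+\to\pi^0a_0(980)^+)}\simeq
\left|\frac{V_{cs}}{V_{cd}}\right|^2\frac{q_K}{q_\pi}\,\frac{\kappa^2\,|3+w|^2}{|3-(1+2\kappa)w|^2}. \tag{20}
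$$

Finally, suppose that the $a_0(1710)$ is formed from a single quark pair with the same emission weights, and neglect annihilation. Then $M^2$ in Eq. (17) is replaced by the resonance flavor matrix $X$. The terms containing the isovector and a pion come from $(1+\kappa)M_{12}X_{22}+\kappa M_{22}X_{12}$. Both $M_{22}$ and $X_{22}$ contain the neutral isovector with coefficient $-1/\sqrt2$, so

$$
\frac{\mathcal A(D^+\to a_0(1710)^+\pi^0)}{\mathcal A(D^+\to a_0(1710)^0\pi^+)}=\frac{\kappa}{1+\kappa}. \tag{21}
$$

## III. RESULTS AND DISCUSSIONS

We take the strong-interaction parameters of Ref. [7] unchanged: $f=93$ MeV, $\mu=600$ MeV, $a_1=-1.71$ and $a_2=-1.66$. The masses are $m_\pi=138.0$, $m_K=495.6$, $m_\eta=547.9$ and $m_D=1869.7$ MeV.

At $s_K=0.9825$ GeV$^2$ one has $V_{11}=-0.734$, $V_{12}=-46.87$ and

$$
16\pi^2G_1=-1.710-1.561+0.395+1.419-2.065\,i=-1.457-2.065\,i .
$$

It follows that

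$$
\xi=0.429+0.621\,i,\qquad w=1.992+1.435\,i,\qquad \theta=35.8^\circ . \tag{22}
$$

Inserting the data of Eq. (1) into Eq. (16) gives $\theta=52^\circ\pm11^\circ$. Here and below, experimental errors are added in quadrature and treated as uncorrelated. Since $\tan\theta>0$, Eq. (16) requires $r-1$ and $\sin\delta$ to have the same sign, as is observed.

For $r=2.6$, Eq. (15) has the two roots $x=8.23$ and $x=0.73$. In the minimal vertex they correspond to $\kappa=-0.68$ and $\kappa=-2.55$. The second would make the color-suppressed diagram the dominant one, and its phase $\delta=0.37$ is excluded by Eq. (1). The first gives

$$
\kappa=-0.68^{+0.06}_{-0.05},\qquad \delta=2.78\pm0.11, \tag{23}
$$

where the errors come from $r$. This phase is $1.3$ standard deviations from the measurement.

Table II compares the three vertices. For $R_K$ we use $|V_{cs}/V_{cd}|^2=18.7$ and $q_K/q_\pi=0.824$. Its experimental value is the ratio of $(1.33\pm0.06)\%$ [16] to $(0.95\pm0.13)\times10^{-3}$ [4].

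**Table II.** Results of Eqs. (14) and (20). The first row includes the fitted phase $\phi=0.29\pi$ of Ref. [7], without which $\delta=0.29$. For that row the denominator in Eq. (20) is $|1+(1+2\kappa)w|^2$. The value 1.87 quoted in Ref. [7] is a ratio of integrated rates.

| | $x$ | $r$ | $\delta$ | $R_K$ |
|---|---|---|---|---|
| Vertex of Ref. [7], $C=3$ | $0.6$ | $2.20$ | $-0.62$ | $1.9$ |
| Correct CKM sign, $C=3$ | $-1.8$ | $0.13$ | $-1.08$ | $8.0$ |
| Correct CKM sign, $\kappa=-0.68$ | $8.2$ | $2.6$ (input) | $2.78$ | $13.7$ |
| BESIII | | $2.6\pm0.7$ | $2.44\pm0.22$ | $14.0\pm2.0$ |

The amplitude of Ref. [7] has an acceptable $r$, but its phase differs from the BESIII value by almost $\pi$. By Sec. II B, the two cannot be different parametrizations of the same Dalitz distribution. Correcting the CKM sign alone also spoils $r$. More generally, Eqs. (15) and (18) give $r<1$ for all positive $C$ and $R$ with $R<3C+1$.

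A negative $\kappa$ resolves both problems, and it is the sign familiar from two-body charm decays. The ratio of color-suppressed to color-allowed coefficients extracted from $D\to\bar K\pi$ is about $0.67\,e^{-i152^\circ}$ [17]. We use this only as a qualitative comparison, since that number includes rescattering phases. A negative relative weight was also explored in Refs. [5,6], and Ref. [6] needed it to obtain a large $D^+\to\pi^+\eta\eta$ rate.

Table III shows how the phase depends on the hadronic input. We vary the $\pi\eta$ subtraction constant by $\pm0.5$. We also use the kernel with $\eta$–$\eta'$ mixing of Ref. [15], for which $V_{11}=-2m_\pi^2/3f^2$ and $V_{12}=-(3s-2m_K^2-m_\eta^2)/(3\sqrt3f^2)$. Lastly, we weight $\bar ss$ creation by a factor $\epsilon$. This multiplies $k_0$ and $k_+$ in the first two rows of Table I by $\epsilon$, so Eq. (16) holds with $w=\epsilon+2b\xi$. None of these changes moves $\delta$ by as much as its experimental error.

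**Table III.** Dependence of the phase on the input, at $r=2.6$.

| Input | $\theta$ | $\delta$ |
|---|---|---|
| Central | $36^\circ$ | $2.78$ |
| $a_1=-1.21$ | $41^\circ$ | $2.70$ |
| $a_1=-2.21$ | $32^\circ$ | $2.83$ |
| Kernel of Ref. [15] | $37^\circ$ | $2.76$ |
| $\epsilon=1/2$ | $44^\circ$ | $2.64$ |

We turn to the $a_0(1710)$. For the minimal vertex, Eqs. (15) and (19) give

$$
r>1\iff\kappa<-\tfrac12\iff|\kappa|>|1+\kappa| . \tag{24}
$$

Under the assumptions of Eq. (21), the charged $a_0(980)$ therefore dominates exactly when the charged $a_0(1710)$ does. The charged-to-neutral amplitude ratio has modulus $2.1\pm0.5$, whereas the couplings fitted in Ref. [7] give $0.18\pm0.16$. The two charge patterns found there cannot both come from this mechanism. The only heavy $\pi\eta$ resonances that BESIII retains in this decay, the $a_0(1450)^+$ and $a_2(1700)^+$, are both charged [4].

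The evidence for a neutral $a_0(1710)$ also depends on the $a_0(980)$ amplitude. The $a_0(980)^+$ band is uniform in $s_0$, so its projection rises with $M_{\pi^0\eta}$ up to an edge near 1.65 GeV. This is where the enhancement is seen. With $|\Omega(s_K)|=1.15$, the ratio of this band to the tree amplitude is $|w+x|\,|\Omega|/2b$. It is 1.5 for the vertex of Ref. [7] and about 5 for ours.

We have not refitted the spectra, so we claim neither a better $\chi^2$ nor the absence of the $a_0(1710)$. A larger sample would allow a direct test. Along $s_+=s_K$, the two square-root coefficients in Eq. (13) give the complex amplitude as a function of $M_{\pi^0\eta}$, up to a constant factor. This line reaches the lower flank of the resonance.

The results above have different standing. Equation (16) is exact under assumptions 1–3. Triangle diagrams with intermediate vector mesons lie outside those assumptions and could make $x$ complex. The data give $\arg x=-17^\circ\pm11^\circ$, which is compatible with a real $x$. That value is taken from the BESIII isobar fit and inherits its model dependence.

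Equation (20) neglects the width of the $a_0(980)$, the tree term and the doubly Cabibbo-suppressed amplitude. It also omits hadronization of the pair emitted by the $W$, which is important in the fit of Ref. [15]. The agreement of $R_K$ with experiment is thus closer than the approximation warrants.

The minimal vertex is also not a global description of $D\to a_0(980)P$ decays. For $D_s^+\to a_0(980)\pi$ it is $O_5+\kappa(O_3+O_4)$, which gives zero by Table I, although the decay is observed [18]. For $D^+\to a_0(980)^+\eta$, where $O_7$ can contribute, it gives $k+h\xi=\lambda_d[b\kappa+\frac23(1+4\kappa)\xi]$. The resulting rate is about four times below that of Ref. [19]. Unequal emission weights or annihilation would change Eqs. (19)–(21), but not Eq. (16).

A relation like Eq. (16) holds for $D^0\to\pi^+\pi^-\eta$ if one adds U-spin symmetry. The vertex is then odd under $d\leftrightarrow s$, which exchanges $K^+\bar K^0\pi^-$ and $K^0K^-\pi^+$. The two $K\bar K$ couplings are opposite, and $w$ is replaced by $\xi$. This gives $\theta=55^\circ$ and, from $|\sin\delta|\le1$, the bound $r\le\cot^2(\theta/2)=3.6$. BESIII finds $r=7.5^{+2.5}_{-0.8}\pm1.7$ and $\delta\simeq1.1$ [4], corresponding to $\theta\simeq37^\circ$. The sign is again right, but $r$ exceeds the bound by two standard deviations. The $D^+$ relation is safer, because it does not depend on the relative size of the $\lambda_d$ and $\lambda_s$ terms.

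## IV. SUMMARY AND CONCLUSIONS

Every emission, annihilation and penguin vertex for $D^+\to\pi^0\pi^+\eta$ in the usual hadronization scheme obeys one sum rule. Together with $\pi\eta$–$K\bar K$ rescattering, it ties the relative phase of the two $a_0(980)$ amplitudes to their charge ratio through Eq. (16). Both quantities are determined by the threshold cusps, and the BESIII values are consistent with the relation.

With the correct CKM sign, the color factor $C=3$ gives $r=0.13$. A single negative weight, $\kappa=-0.68$, reproduces $r$ and gives $\delta=2.78\pm0.11$ with no fitted phase. If the $a_0(1710)$ is produced with the same weights, its charged state dominates. The case for a dominant neutral $a_0(1710)$ should therefore be reexamined in a two-dimensional fit based on Eqs. (5) and (10).
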